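\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[twr]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand\R{\mathbb{R}}
\newcommand\Cx{\mathbb{C}}
\newcommand\B{\mathbb{B}}
\newcommand\T{\mathbb{T}}
\newcommand\CP{\mathcal{P}}
\newcommand\CT{\mathcal{T}}
\newcommand\cemph[1]{\emph{\color{red}#1}}

\begin{document}

\title{On the Exact Constants in Dvoretzky's Theorem for Planes and Ader Decompositions of Higher Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
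\maketitle

\begin{abstract}
By Dvoretzky's theorem, every symmetric convex body of large dimension $n$ has a central planar section that is almost an ellipse. The worst-case error is known to have order $n^{-2}$, but its exact value seems to have been found only in special dimensions. We determine it for all $n$: every $n$-dimensional real normed space has a two-dimensional subspace at Banach-Mazur distance at most $1/\cos(\pi/(2n))$ from the Euclidean plane, and $\ell_\infty^n$ has no better subspace. For sections of an arbitrary convex body through a given interior point, the exact constant is $1/\cos(\pi/(n+1))$ and the simplex is extremal. We also find the exact constants for approximation by discs and for a prescribed center. This answers in all dimensions a question studied by Makeev. The proof starts from Ader's description of distance ellipsoids by a decomposition on the inner and outer contact points, and selects a plane in which such a decomposition holds for polynomials of high degree. In addition, we determine the exact dimension needed to find a common almost elliptical section of several convex bodies, and we show that almost extremal symmetric bodies have a section close to the regular $2n$-gon.
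\end{abstract}

\section{Introduction}

We call a compact convex set $K \subseteq \R^n$ with interior points a \cemph{convex body}, and we say that it is \cemph{origin symmetric} if $K=-K$. The \cemph{Euclidean norm}, its \cemph{unit ball}, and the \cemph{cube} $[-1,1]^n$ are denoted by $\|\cdot\|$, $\B^n$, and $\CP^n$. A \cemph{plane} always means a two-dimensional linear subspace. For convex bodies $K,L$ of the same dimension, the \cemph{Banach-Mazur distance} $d_{BM}(K,L)$ is the least $\rho \geq 1$ such that an affine image of $L$ contains $K$ and is contained in a translate of $\rho K$. For an integer $N \geq 3$, we put
$$ s_N := \frac{1}{\cos(\pi/N)}. $$
This is the distance between the disc $\B^2$ and the \cemph{regular $N$-gon} $P_N$.

Dvoretzky's theorem \cite{dvoretzky} asserts that, given $k$ and $\varepsilon>0$, every origin symmetric convex body of sufficiently large dimension $n$ has a $k$-dimensional central section within distance $1+\varepsilon$ of $\B^k$. The first non-trivial case is $k=2$, and there is a natural candidate for the worst body in this case. Planar sections of $\CP^n$ have at most $2n$ sides, so their distance to the disc is at least $s_{2n} = 1 + \frac{\pi^2}{8n^2} + O(n^{-4})$. The question is whether any symmetric convex body can do worse.

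Let us recall what is known. A topological argument of Gromov, recorded by Milman \cite{milman}, and the work of Makeev \cite{makeev89} show that the error $n^{-2}$ has the correct order. Makeev later proved the sharp bound $s_6 = 2/\sqrt{3}$ for three-dimensional normed spaces \cite{makeev01}. In \cite{makeev04}, he considered the general question of how close to a disc or an ellipse one can make a planar section through a given interior point of a convex body, and solved it exactly in certain dimensions close to primes. We are not aware of an exact answer for general $n$. Our first result shows that the cube is extremal in every dimension.

\begin{twr}
\label{thm:main}
Let $n \geq 2$ and let $K \subseteq \R^n$ be an origin symmetric convex body. Then there is a plane $U \subseteq \R^n$ with
$$ d_{BM}(K \cap U, \B^2) \leq \frac{1}{\cos \frac{\pi}{2n}}. $$
For $K = \CP^n$, no plane gives a smaller value.
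\end{twr}

Thus, the least dimension in which every real normed space has a two-dimensional subspace within distance $1+\varepsilon$ of the Euclidean plane is exactly
\begin{equation}
\label{eq:n_eps}
n(\varepsilon) = \left\lceil \frac{\pi}{2 \arccos \frac{1}{1+\varepsilon}} \right\rceil .
\end{equation}

The question has several other natural versions. Let $C$ be a convex body in a plane $U$ and let $E \subseteq U$ be an origin symmetric ellipse. We say that $C$ is \cemph{$\rho$-close to $E$} if
$$ v + rE \subseteq C \subseteq v + \rho r E $$
for some $r>0$ and some center $v \in U$. We distinguish three settings. In the \cemph{symmetric} setting, the body is origin symmetric and $v=0$. In the \cemph{free} setting, both the body and $v$ are arbitrary. In the \cemph{centered} setting, the body is arbitrary but we require $v=0$. In each of them, one may allow all ellipses $E$ or only Euclidean discs.

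\begin{twr}
\label{thm:table}
Let $n \geq 2$, fix one of the following six problems, and let $N$ be the corresponding entry.
\begin{center}
\begin{tabular}{l|ccc}
 & symmetric & free & centered \\ \hline
ellipses & $2n$ & $n+1$ & $n$ \\
discs & $2n-2$ & $n$ & $n-1$
\end{tabular}
\end{center}
If $N \geq 3$, then for every admissible convex body $K \subseteq \R^n$ with $0 \in \inte(K)$ there is a plane $U$ such that $K \cap U$ is $s_N$-close to an ellipse or a disc, respectively. The constant $s_N$ cannot be decreased. If $N \leq 2$, then no finite constant works for all $K$.
\end{twr}

In particular, through each interior point of a convex body there passes a planar section at distance at most $s_{n+1}$ from $\B^2$. The simplex has no better section.

Our starting point is the following characterization of distance ellipsoids. It goes back to Ader \cite{ader}. Grundbacher and Kobos \cite{gk} extended it to all dimensions, put it in the form of a decomposition, and used it to study the bodies farthest from the Euclidean ball.

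\begin{twr}[\cite{ader,gk}]
\label{thm:ader}
Let $K \subseteq \R^n$ be an origin symmetric convex body with $r\B^n \subseteq K \subseteq R\B^n$, where $r>0$. Then $d_{BM}(K,\B^n) = R/r$ if and only if there are non-empty finite families of points $y^i \in \bd(K) \cap \bd(R\B^n)$ and $z^j \in \bd(K) \cap \bd(r\B^n)$, and weights $\lambda_i,\mu_j>0$, such that
\begin{equation}
\label{eq:ader}
\sum_i \lambda_i \, p(y^i/R) = \sum_j \mu_j \, p(z^j/r)
\end{equation}
for every quadratic form $p$.
\end{twr}

The idea we take from \cite{gk} is that such a decomposition bounds $R/r$ and describes the equality case, without any use of volumes. For $n=2$, the identity \eqref{eq:ader} forces four outer and four inner contact points to alternate. This link with Chebyshev's alternation theorem was made explicit by Babev, Ivanov, and Nikolov \cite{bin}. We say that a planar convex body has an \cemph{Ader decomposition of order $N$} if \eqref{eq:ader} holds for all polynomials $p$ of degree less than $N$. Then $N$ outer and $N$ inner contact points alternate, and convexity gives $R/r \leq s_N$. This is the subject of Section~\ref{sec:ader}.

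In Section~\ref{sec:planes}, we use the freedom in the choice of the plane to raise the order of the decomposition. Perturbing the plane is not enough for this, since all sections of $\CP^n$ close to a coordinate plane are parallelograms. We use instead a Borsuk-Ulam theorem for the rotations of the plane. The use of this symmetry comes from the works of Gromov and Makeev cited above, and the combination of Borsuk's theorem with best approximation is classical in the theory of widths \cite{tikhomirov}. The point here is that an Ader decomposition does not prescribe the positions of the contact points. All rotations therefore remain available, and no arithmetic condition on $n$ arises.

The argument applies to several bodies at once, and it remains exact. For $N \geq 3$, assumed even in the symmetric setting, define
\begin{equation}
\label{eq:freq}
I(N) := \begin{cases}
\{2,4,\ldots,N-2\} & \text{in the symmetric setting,} \\
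\{2,3,\ldots,N-1\} & \text{in the free setting,} \\
\{1,2,\ldots,N-1\} & \text{in the centered setting.}
\end{cases}
\end{equation}
These sets have $N/2-1$, $N-2$, and $N-1$ elements, respectively.

\begin{twr}
\label{thm:several}
For each $j=1,\ldots,m$, fix a setting and an integer $N_j$ as above, and put $c = \sum_{j=1}^m |I(N_j)|$. Let $K_1,\ldots,K_m \subseteq \R^n$ be convex bodies, admissible in their respective settings, that contain $0$ in their interiors. If $n \geq c+1$, then there are a plane $U$ and an origin symmetric ellipse $E \subseteq U$ such that $K_j \cap U$ is $s_{N_j}$-close to $E$ for every $j$. If $n \geq c+2$, then $E$ can be chosen to be a disc. Neither bound on $n$ can be lowered.
\end{twr}

For example, $m(n(\varepsilon)-1)+1$ is the least dimension in which any $m$ norms agree on some plane, up to a factor $1+\varepsilon$, with multiples of one Euclidean norm.

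The optimality assertions are proved in Section~\ref{sec:extremal}. There we also show that the cube is not the only extremal body in Theorem~\ref{thm:main} when $n \geq 3$ (Remark~\ref{rem:nonunique}). Nevertheless, each extremal body has an affine-regular $2n$-gon as a section, and this property is stable.

\begin{twr}
\label{thm:stability}
Let $n \geq 2$, $\varepsilon \geq 0$, and let $K \subseteq \R^n$ be an origin symmetric convex body with $d_{BM}(K \cap U,\B^2) \geq s_{2n} - \varepsilon$ for all planes $U$. Then some plane $U$ satisfies
$$ d_{BM}(K \cap U, P_{2n}) \leq 1 + 44 n \varepsilon. $$
\end{twr}

We use $\bd$, $\inte$, and $\conv$ for the \cemph{boundary}, \cemph{interior}, and \cemph{convex hull}. The \cemph{support function} of a non-empty compact convex set $C$ is $h_C(x) = \max_{y \in C} \langle x,y \rangle$. We put $\T = \R/2\pi\mathbb{Z}$ and $u(\theta) = (\cos\theta,\sin\theta)$, and for $C \subseteq \R^2$ we abbreviate $h_C(u(\theta))$ to $h_C(\theta)$.

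\section{Ader Decompositions of Higher Order and Their Consequences}
\label{sec:ader}

Let $\CT_N$ be the space of real \cemph{trigonometric polynomials} of degree less than $N$. These are exactly the functions $\theta \mapsto p(u(\theta))$, where $p$ is a polynomial on $\R^2$ of degree less than $N$. A non-zero element of $\CT_N$ has at most $2N-2$ zeros in $\T$. By a \cemph{best approximation} of a continuous function $f \colon \T \to \R$ we mean an element $q \in \CT_N$ that minimizes $\|f-q\|_\infty$.

The following theorem is the classical alternation theorem (see \cite[Chapter~3]{devore}). We state and prove it along the lines of the proof of Theorem~\ref{thm:ader} in \cite{gk}: a perturbation gives a non-separation condition, which in turn gives a decomposition.

\begin{twr}
\label{thm:alternation}
Let $N \geq 2$, let $f \colon \T \to \R$ be continuous, and let $q \in \CT_N$ satisfy $\Delta := \|f-q\|_\infty > 0$. Put $Y = \{f-q = \Delta\}$ and $Z = \{f-q=-\Delta\}$. The following conditions are equivalent.
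\begin{enumerate}[(i)]
\item $q$ is a best approximation of $f$.
\item For each $p \in \CT_N$ there are $y \in Y$ and $z \in Z$ with $p(y) \geq p(z)$.
\item There are non-empty finite families of points $y_i \in Y$ and $z_j \in Z$, and weights $\lambda_i,\mu_j>0$, such that $\sum_i \lambda_i p(y_i) = \sum_j \mu_j p(z_j)$ for all $p \in \CT_N$.
\item There are reals $t_0 < t_1 < \ldots < t_{2N} = t_0 + 2\pi$ such that $t_l \in Y$ for even $l$ and $t_l \in Z$ for odd $l$.
\end{enumerate}
If they hold, then $q$ is the only best approximation of $f$.
\end{twr}

\begin{proof}
Write $g = f-q$. We first observe that if (ii) fails, then
\begin{equation}
\label{eq:separation}
\text{some } p \in \CT_N \text{ is negative on } Y \text{ and positive on } Z.
\end{equation}
Indeed, if one of the compact sets $Y,Z$ is empty, we can take a constant. Otherwise, some $p$ satisfies $\max_Y p < \min_Z p$, and we add a suitable constant to it.

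Suppose that (i) holds and (ii) fails, and take $p$ as in \eqref{eq:separation}. There are $\eta>0$ and an open set $W \supseteq Y \cup Z$ such that $gp \leq -\eta$ on $W$. For small $t>0$, we have on $W$ that
$$ (g+tp)^2 \leq \Delta^2 - 2t\eta + t^2\|p\|_\infty^2 < \Delta^2. $$
On the compact set $\T \setminus W$ we have $|g|<\Delta$, so $|g+tp|<\Delta$ holds there too for small $t$. Thus $q-tp$ is a better approximation than $q$, a contradiction.

Assume now (ii), so that $Y$ and $Z$ are non-empty. Consider the curve
$$ \gamma(\theta) = (\cos k\theta, \sin k\theta)_{k=1}^{N-1} \in \R^{2N-2}. $$
The elements of $\CT_N$ are the compositions of affine functions with $\gamma$. By (ii), the compact sets $\conv(\gamma(Y))$ and $\conv(\gamma(Z))$ cannot be strictly separated, so they have a common point. Writing it as a convex combination in both ways gives (iii).

Next, assume (iii). In their cyclic order, the points $y_i$ and $z_j$ form $2L$ maximal runs of points of the same kind, where $L \geq 1$. Choose points $\tau_1,\ldots,\tau_{2L}$, one strictly between each two consecutive runs. The function
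$$ p(\theta) = \prod_{l=1}^{2L} \sin \frac{\theta-\tau_l}{2} $$
is a trigonometric polynomial of degree $L$, as one sees by multiplying the factors in pairs. It changes sign exactly at the $\tau_l$. Hence, it has one strict sign at all $y_i$ and the opposite one at all $z_j$. By (iii), it cannot belong to $\CT_N$. Thus $L \geq N$, and choosing a point from each of $2N$ consecutive runs gives (iv).

Still assuming (iii), let $p \in \CT_N$ satisfy $\|g-p\|_\infty \leq \Delta$. Then $p \geq 0$ on $Y$ and $p \leq 0$ on $Z$, so the decomposition forces $p$ to vanish at all $y_i$ and $z_j$. We have just seen that there are at least $2N$ such points, whence $p=0$. This proves (i) and the uniqueness.

Finally, (iv) implies (ii), since under (iv) a function $p$ as in \eqref{eq:separation} would have at least $2N$ zeros.
\end{proof}

A best approximation exists because $\CT_N$ has finite dimension. It is unique by the theorem, or trivially if $f \in \CT_N$. We denote it by $\Pi_N f$. Although $\Pi_N$ is not linear, it has the following properties.

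\begin{cor}
\label{cor:projection}
The map $\Pi_N$ is continuous in the uniform norm, commutes with the shifts $f \mapsto f(\,\cdot - \alpha)$, and satisfies $\Pi_N(f+p) = \Pi_N f + p$ for $p \in \CT_N$.
\end{cor}

\begin{proof}
The last two properties follow from uniqueness. Let $f_i \to f$ uniformly. The sequence $(\Pi_N f_i)$ is bounded, as $\|\Pi_N f_i\|_\infty \leq 2\|f_i\|_\infty$. Passing to the limit in $\|f_i - \Pi_N f_i\|_\infty \leq \|f_i - \Pi_N f\|_\infty$ shows that each of its accumulation points is a best approximation of $f$, and hence equals $\Pi_N f$.
\end{proof}

We call a compact convex set $C \subseteq \R^2$ with more than one point \cemph{$N$-balanced} if $\Pi_N h_C$ is constant. We do not assume that $C$ has interior points or contains the origin. Both facts are part of the next lemma, which will later exclude degenerate solutions.

\begin{lem}
\label{lem:ratio}
Let $N \geq 3$, let $C \subseteq \R^2$ be $N$-balanced, and put $R = \max_\T h_C$ and $r = \min_\T h_C$. Then
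$$ r \geq R \cos\frac{\pi}{N} > 0 \quad \text{and} \quad r\B^2 \subseteq C \subseteq R\B^2. $$
If $r<R$, then there are $t_0 < \ldots < t_{2N} = t_0+2\pi$ such that $R\,u(t_l) \in C$ for even $l$, $h_C(t_l)=r$ for odd $l$, and
\begin{equation}
\label{eq:gaps}
t_{l+1} - t_l \geq \arccos\frac{r}{R} \qquad \text{for } l=0,\ldots,2N-1.\end{equation}
\end{lem}

\begin{proof}
We have $R = \max_{x \in C}\|x\| > 0$ and $r \geq -R$. If $r=R$, then $C = R\B^2$, so assume $r<R$. We apply Theorem~\ref{thm:alternation} with $f=h_C$ and the constant $q = \Pi_N h_C$. As $Y$ and $Z$ are non-empty, they are the sets where $h_C$ equals $R$ and $r$, respectively. Take the angles $t_l$ from (iv).

For even $l$, some $x \in C$ satisfies $\langle x,u(t_l)\rang=R$. Since $\|x\| \leq R$, we get $x = R\,u(t_l)$. Evaluating $h_C$ at the two neighboring angles now shows that $R\cos(t_{l+1}-t_l) \leq r$ for all $l$, which gives \eqref{eq:gaps}. The $2N$ gaps add up to $2\pi$, so $\arccos(r/R) \leq \pi/N$. Hence $r \geq R\cos(\pi/N) > 0$, and the inclusions follow from $r \leq h_C \leq R$.
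\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.4]
\draw[dotted] (0,0) circle(1);
\draw[dotted] (0,0) circle(0.9);
\foreach \s/\t in {0/55,55/115,115/180,180/235,235/295,295/360}{
  \draw[thick] (\s:1) -- ({\s+25.84}:0.9) arc ({\s+25.84}:{\t-25.84}:0.9) -- (\t:1);
  \fill[red] (\s:1) circle(0.022);
  \fill[blue] ({0.5*\s+0.5*\t}:0.9) circle(0.022);
}
\fill (0,0) circle(0.015) node[anchor=east] {$0$};
\end{tikzpicture}
\caption{A $6$-balanced convex body. The outer (red) and inner (blue) contact points alternate, but they need not be equally spaced.}
\label{fig:balanced}
\end{figure}

\begin{remark}
For $r<R$, the points $R\,u(y)$ with $y \in Y$ and $r\,u(z)$ with $z \in Z$ are exactly the outer and inner contact points of $C$ (see Figure~\ref{fig:balanced}). Thus, Theorem~\ref{thm:alternation}~(iii) is an Ader decomposition of order $N$. In particular, if $C$ is origin symmetric, then Theorem~\ref{thm:ader} gives $d_{BM}(C,\B^2) = R/r$.
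\end{remark}

\section{Planes Carrying an Ader Decomposition of High Order}
\label{sec:planes}

In this section, we prove all the upper bounds in Theorems~\ref{thm:main}, \ref{thm:table}, and \ref{thm:several}. We need one topological fact, which is a standard consequence of Dold's theorem \cite{dold}: if a non-trivial finite group acts freely on the spheres $S^a$ and $S^b$, and there is a continuous equivariant map $S^a \to S^b$, then $a \leq b$.

\begin{lem}
\label{lem:borsuk}
Let $S^{2n-1}$ be the unit sphere of $\Cx^n$, let $1 \leq d \leq n-1$, and let $k_1,\ldots,k_d$ be non-zero integers. Suppose that $F \colon S^{2n-1} \to \Cx^d$ is continuous and satisfies $F_l(e^{i\alpha}w) = e^{ik_l\alpha}F_l(w)$ for all $l$, $w$, and $\alpha \in \R$. Then $F$ has a zero.
\end{lem}

\begin{proof}
Take a prime larger than all $|k_l|$. The roots of unity $\zeta$ of this order act freely on $S^{2n-1}$ by multiplication. They also act freely on $S^{2d-1} \subseteq \Cx^d$ by multiplying the $l$-th coordinate by $\zeta^{k_l}$. If $F$ had no zero, then $F/\|F\|$ would contradict Dold's theorem.
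\end{proof}

We shall not use that the planar bodies are sections of one convex body. By a \cemph{field} in $\R^n$ we mean a map that assigns to every plane $U \subseteq \R^n$ a convex body $K(U)$ in $U$ and is continuous in the Hausdorff metric. The main example is $K(U) = K \cap U$ for a convex body with $0 \in \inte(K)$. In the symmetric setting, we require all $K(U)$ to be origin symmetric.

\begin{twr}
\label{thm:fields}
For $j=1,\ldots,m$, fix a setting, an integer $N_j$ as in \eqref{eq:freq}, and a field $K_j$ in $\R^n$. Put $c = \sum_j |I(N_j)|$ and suppose that $n \geq c+1$. Then there are a plane $U$, a linear isomorphism $T \colon U \to \R^2$, and vectors $v_1,\ldots,v_m \in U$ such that $T(K_j(U)-v_j)$ is $N_j$-balanced for every $j$. Here $v_j=0$ unless the $j$-th setting is free. If $n \geq c+2$, then $T$ can be chosen to be a multiple of an isometry.
\end{twr}

\begin{proof}
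For $w \in S^{2n-1} \subseteq \Cx^n$, define a linear map $A_w \colon \R^2 \to \R^n$ by
$$ A_w(s,t) = s \re w + t \im w. $$
Since $A_w u(\theta) = \re(e^{-i\theta}w)$, we have
\begin{equation}
\label{eq:rotation}
A_{e^{i\alpha}w}\, u(\theta) = A_w u(\theta-\alpha).
\end{equation}
Let $\sigma_1(w) \geq \sigma_2(w)$ be the singular values of $A_w$. Their squares add up to $1$, so $\sigma_1(w) \geq 1/\sqrt{2}$. If $\sigma_2(w)>0$, then the image of $A_w$ is a plane $U_w$ that depends continuously on $w$. By \eqref{eq:rotation}, the singular values and the image do not change when $w$ is multiplied by $e^{i\alpha}$.

We first modify the fields near the maps of rank one. By compactness, there are constants $0 < a \leq 1 \leq b$ such that, for all $j$ and $U$, the width of $K_j(U)$ in each direction of $U$ lies in $[2a,2b]$. Put $\eta = a/(3b)$. Let $\chi(w) \in [0,1]$ be a continuous function of $\sigma_2(w)$ that equals $0$ for $\sigma_2(w) \leq \eta/2$ and $1$ for $\sigma_2(w) \geq \eta$. Define
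$$ C_{j,w} = A_w^{\mathsf T} \big( \chi(w) K_j(U_w) + (1-\chi(w))\B^n \big) \subseteq \R^2, $$
where the first summand is omitted if $\chi(w)=0$. The support function of $C_{j,w}$ is
$$ f_{j,w}(\theta) = \chi(w)\, h_{K_j(U_w)}(A_w u(\theta)) + (1-\chi(w)) \|A_w u(\theta)\|. $$
It depends continuously on $w \in S^{2n-1}$ in the uniform norm, and it satisfies
\begin{equation}
\label{eq:width}
2a \|A_w u(\theta)\| \leq f_{j,w}(\theta) + f_{j,w}(\theta+\pi) \leq 2b\|A_w u(\theta)\|.
\end{equation}
In particular, $C_{j,w}$ has more than one point.

Let $q_{j,w} = \Pi_{N_j} f_{j,w}$ and consider its Fourier coefficients
$$ F_{j,k}(w) = \frac{1}{2\pi}\int_0^{2\pi} q_{j,w}(\theta) e^{-ik\theta}\, d\theta, \qquad j=1,\ldots,m, \quad k \in I(N_j). $$
By Corollary~\ref{cor:projection} and \eqref{eq:rotation}, these $c$ functions are continuous and satisfy
$$ F_{j,k}(e^{i\alpha}w) = e^{-ik\alpha}F_{j,k}(w). $$
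As $c \leq n-1$, they have a common zero $w$ by Lemma~\ref{lem:borsuk}. If $c \leq n-2$, we can add the function $w_1^2+\ldots+w_n^2$ to the list and obtain in addition
\begin{equation}
\label{eq:conformal}
\|\re w\|^2 - \|\im w\|^2 + 2i\langle \re w, \im w \rangle = 0.
\end{equation}

Fix such a $w$. If the $j$-th setting is centered, then $q_{j,w}$ is constant. If it is symmetric, then $f_{j,w}$ has period $\pi$, and so does $q_{j,w}$ by Corollary~\ref{cor:projection}. The odd Fourier coefficients therefore vanish as well, and $q_{j,w}$ is again constant. In both cases, we put $x_j=0$. If the setting is free, then $q_{j,w}(\theta)$ is the sum of a constant and $\langle x_j,u(\theta)\rangle$ for some $x_j \in \R^2$. The support function of $C_{j,w}-x_j$ is $f_{j,w}(\theta) - \langle x_j,u(\theta)\rangle$. Hence, Corollary~\ref{cor:projection} shows in all three cases that $C_{j,w}-x_j$ is $N_j$-balanced.

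It remains to show that $\chi(w)=1$. Let $r$ and $R$ be the radii of $C_{1,w}-x_1$ from Lemma~\ref{lem:ratio}. Then $r \geq R/2$ since $N_1 \geq 3$, and all widths of $C_{1,w}$ lie in $[2r,2R]$. Applying \eqref{eq:width} in the two singular directions of $A_w$, we get $a\sigma_1(w) \leq R$ and $r \leq b\sigma_2(w)$. Consequently,
$$ \sigma_2(w) \geq \frac{r}{b} \geq \frac{R}{2b} \geq \frac{a\sigma_1(w)}{2b} \geq \frac{a}{2\sqrt{2}\,b} > \eta. $$
Thus $\chi(w)=1$, and $U := U_w$ is a plane. The restriction $T$ of $A_w^{\mathsf T}$ to $U$ is an isomorphism with $T(K_j(U)) = C_{j,w}$, so we can take $v_j = T^{-1}x_j$. If \eqref{eq:conformal} holds, then $\re w$ and $\im w$ are orthogonal and have equal lengths, so $T$ is a multiple of an isometry.
\end{proof}

We can now deduce the upper bounds stated in the introduction.

\begin{proof}[Proof of the existence assertions in Theorems~\ref{thm:main}, \ref{thm:table}, and \ref{thm:several}]
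Apply Theorem~\ref{thm:fields} to the fields $U \mapsto K_j \cap U$ and put $E = T^{-1}(\B^2)$. By Lemma~\ref{lem:ratio}, the section $K_j \cap U$ is $s_{N_j}$-close to $E$ with center $v_j$. If $T$ is a multiple of an isometry, then $E$ is a disc. This gives the existence part of Theorem~\ref{thm:several}.

The entries of the table in Theorem~\ref{thm:table} satisfy $|I(N)| = n-1$ in the first row and $|I(N)| = n-2$ in the second, so its existence part is the case $m=1$. The entry $2n$ gives the inequality in Theorem~\ref{thm:main}.
\end{proof}

\section{Extremal and Almost Extremal Convex Bodies}
\label{sec:extremal}

We now show that the constants and dimensions found above are optimal, and then turn to the equality case. All lower bounds come from a classical fact about polygons (cf.~\cite[Chapter~I]{fejestoth}).

\begin{lem}
\label{lem:polygon}
If $C$ is a convex polygon with $L$ sides, then $d_{BM}(C,\B^2) \geq s_L$.
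\end{lem}

\begin{proof}
After an affine transformation, $C$ contains a disc of radius $r$ and lies in a disc of radius $R$, where $R/r = d_{BM}(C,\B^2)$. Among the $L$-gons containing a given disc, the regular circumscribed one has the least area. Among those contained in it, the regular inscribed one has the largest area. Hence,
$$ L r^2 \tan\frac{\pi}{L} \leq \operatorname{area}(C) \leq L R^2 \sin\frac{\pi}{L}\cos\frac{\pi}{L}, $$
which gives $R/r \geq s_L$.
\end{proof}

Since $s_L$ is strictly decreasing in $L$, all planar sections of $\CP^n$ are at distance at least $s_{2n}$ from $\B^2$. This completes the proof of Theorem~\ref{thm:main}. In the same way, all two-dimensional sections of an $n$-dimensional simplex are at distance at least $s_{n+1}$. The next lemma covers the remaining cases.

\begin{lem}
\label{lem:examples}
Let $\Lambda \geq 1$. For $j=1,\ldots,m$, fix a setting and an integer $c_j \geq 1$. Let $L_j$ be $2c_j$, $c_j+1$, or $c_j$ if the $j$-th setting is symmetric, free, or centered, respectively. Put $n = \sum_j c_j$. Then there are admissible convex bodies $K_1,\ldots,K_m \subseteq \R^n$, containing $0$ in their interiors, with the following property. If all $K_j \cap U$ are $\Lambda$-close to a common ellipse in a plane $U$, then for some $j$ the section $K_j \cap U$ is a polygon with at most $L_j$ sides.

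The same is true for $n = 1+\sum_j c_j$ if the ellipse is required to be a disc.
\end{lem}

\begin{proof}
Divide the first $\sum_j c_j$ coordinates into blocks of sizes $c_1,\ldots,c_m$, and let $\pi_j \colon \R^n \to \R^{c_j}$ be the corresponding projections. In the symmetric setting, let $Q_j = [-1,1]^{c_j}$. In the free setting, let $Q_j \subseteq [-1,1]^{c_j}$ be a simplex with $0$ in its interior. In the centered setting, let $Q_j = (-\infty,1]^{c_j}$. In each case, $Q_j$ is an intersection of $L_j$ halfspaces. We fix $M > 2\Lambda\sqrt{2n}$ and define
$$ K_j = \pi_j^{-1}(Q_j) \cap M\B^n. $$

Suppose that all $K_j \cap U$ are $\Lambda$-close to $E = A(\B^2)$, where $A$ is an $n \times 2$ matrix. After rescaling $E$, we may assume that the rows $a_1,\ldots,a_n$ of $A$ satisfy $\sum_i \|a_i\|^2 = 1$. If $E$ is a disc, then $A^{\mathsf T}A$ is half the identity matrix, so $\|a_n\|^2 \leq 1/2$. In both cases of the lemma, there is therefore an index $i$ in one of the blocks, say the $j$-th one, with $\|a_i\| \geq 1/\sqrt{2n}$.

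Write $v + rE \subseteq K_j \cap U \subseteq v + \Lambda rE$. On $v+rE$, the $i$-th coordinate fills an interval of length $2r\|a_i\|$. In the symmetric and free settings, this interval lies in $[-1,1]$. In the centered setting, it has midpoint $0$ and lies in $(-\infty,1]$. Thus $r\|a_i\| \leq 1$, and so $r \leq \sqrt{2n}$.

As $E \subseteq \B^n$, the diameter of $K_j \cap U$ is at most $2\Lambda\sqrt{2n} < M$. This section contains $0$, so it does not meet $\bd(M\B^n)$. By convexity, it equals $\pi_j^{-1}(Q_j) \cap U$, which has at most $L_j$ sides.
\end{proof}

\begin{proof}[Proof of the optimality assertions in Theorems~\ref{thm:table} and \ref{thm:several}]
For Theorem~\ref{thm:table}, we use Lemma~\ref{lem:examples} with $m=1$, taking $c_1=n$ for ellipses and $c_1=n-1$ for discs. Then $L_1$ equals the entry $N$ of the table. If $N \geq 3$, take $\Lambda=2 \geq s_N$. A section that is $\rho$-close to an ellipse or a disc, respectively, with $\rho<s_N$ would have at most $N$ sides, contradicting Lemma~\ref{lem:polygon}. If $N \leq 2$, then for any given $\Lambda$ the body from Lemma~\ref{lem:examples} has no $\Lambda$-close section, since a polygon has at least three sides.

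For Theorem~\ref{thm:several}, take $\Lambda=2$ and $c_j = |I(N_j)|$. Then $L_j<N_j$ for all $j$, so by Lemma~\ref{lem:polygon} a polygon with at most $L_j$ sides is not $s_{N_j}$-close to any ellipse. The conclusion thus fails for $n=c$ in the case of ellipses, and for $n=c+1$ in the case of discs. Intersecting these examples with subspaces shows that it also fails in all smaller dimensions.
\end{proof}

\begin{remark}
Theorem~\ref{thm:fields} applies equally to the field of orthogonal projections of a convex body $K \subseteq \R^n$. Hence, $K$ has a planar projection at distance at most $s_{n+1}$ from $\B^2$, and at most $s_{2n}$ if $K$ is origin symmetric. By Lemma~\ref{lem:polygon}, the simplex and the cross-polytope show that both constants are exact.
\end{remark}

We turn to stability. If $R/r$ is close to $s_N$, then almost equality holds in each of the inequalities \eqref{eq:gaps}, so the contact points are almost equally spaced. The following lemma makes this quantitative.

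\begin{lem}
\label{lem:stability}
Let $N \geq 4$, let $C$ be $N$-balanced with radii $r,R$ as in Lemma~\ref{lem:ratio}, and suppose that $R/r \geq s_N - \varepsilon$ for some $\varepsilon \geq 0$. Then $d_{BM}(C,P_N) \leq 1 + 22N\varepsilon$.
\end{lem}

\begin{proof}
Put $\alpha = \pi/N \leq \pi/4$, $\beta = \arccos(r/R) \in [0,\alpha]$, and $\delta = N(\alpha-\beta)$. We use that $\sin t \geq 0.9t$ and $\tan t \leq 4t/\pi$ on $[0,\pi/4]$. First,
$$ \varepsilon \geq \frac{1}{\cos\alpha} - \frac{1}{\cos\beta} \geq \cos\beta - \cos\alpha \geq 0.45(\alpha^2-\beta^2) \geq 0.45\,\alpha(\alpha-\beta), $$
so that
\begin{equation}
\label{eq:delta}
\alpha\delta \leq \tfrac{20}{9} N\varepsilon.
\end{equation}
If $\delta \geq \alpha/2$, then $\alpha^2 \leq \frac{40}{9}N\varepsilon$. In this case, the triangle inequality gives
$$ d_{BM}(C,P_N) \leq s_N^2 = 1+\tan^2\alpha \leq 1 + 8N\varepsilon. $$

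Assume now that $\delta<\alpha/2$. Then $\beta>0$, so $r<R$ and we can take the angles $t_l$ from Lemma~\ref{lem:ratio}. The numbers $e_l = t_l - l\alpha$ satisfy $e_{2N}=e_0$, and $e_{l+1}-e_l \geq -\delta/N$ by \eqref{eq:gaps}. Going around the circle, we see that any two of them differ by at most $2\delta$. After a rotation, we may thus assume that $|t_l - l\alpha| \leq \delta$ for all $l$. We compare $C$ with the regular $N$-gon
$$ P = \conv\{R\,u(l\alpha) : l \text{ even}\} = \{ x : \langle x,u(l\alpha)\rangle \leq R\cos\alpha \text{ for all odd } l\}. $$
Put $\kappa = \cos\delta - \tan\alpha\sin\delta$. For $\varphi \in [0,\alpha]$, we have $\varphi+\delta<\pi/2$ and
$$ \cos(\varphi+\delta) \geq \kappa\cos\varphi > 0. $$

Given $\theta$, let $\varphi \in [0,\alpha]$ be its distance to the nearest even multiple of $\alpha$. The corresponding outer contact point gives
$$ h_C(\theta) \geq R\cos(\varphi+\delta) \geq \kappa R\cos\varphi = \kappa h_P(\theta). $$
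Given a non-zero $x \in C$, let $\varphi \in [0,\alpha]$ be the distance from its polar angle to the nearest odd multiple of $\alpha$. The supporting line at the corresponding inner contact point gives
$$ r \geq \|x\|\cos(\varphi+\delta) \geq \kappa\|x\|\cos\varphi = \kappa \max_{l \text{ odd}} \langle x,u(l\alpha)\rangle. $$
Therefore,
$$ \kappa P \subseteq C \subseteq \frac{\cos\beta}{\kappa\cos\alpha} P. $$
The assumption on $R/r$ implies $\cos\beta/\cos\alpha \leq 1+\varepsilon$, so $d_{BM}(C,P_N) \leq (1+\varepsilon)\kappa^{-2}$.

Finally, $\kappa \geq 1 - \delta^2/2 - \delta\tan\alpha \geq 1-\xi$, where $\xi = 1.53\,\alpha\delta$. We have $\xi < 1/2$ because $\delta<\alpha/2$, and $\xi \leq 3.4N\varepsilon$ by \eqref{eq:delta}. By convexity, $(1-\xi)^{-2} \leq 1+6\xi$ for $\xi \in [0,1/2]$. Since $N \geq 4$, we conclude that
\[ d_{BM}(C,P_N) \leq (1+\varepsilon)(1+6\xi) \leq 1 + 20.4N\varepsilon + 4\varepsilon \leq 1+22N\varepsilon. \qedhere \]
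\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
By Theorem~\ref{thm:fields}, some section $K \cap U$ has a $2n$-balanced linear image $C$. Its radii satisfy $R/r \geq d_{BM}(C,\B^2) \geq s_{2n}-\varepsilon$, so Lemma~\ref{lem:stability} applies with $N=2n$.
\end{proof}

For $n=2$ and $\varepsilon=0$, this recovers the known fact that only parallelograms are at distance $\sqrt{2}$ from the disc among symmetric planar bodies (see \cite{gk}). In higher dimensions, the extremal body is not unique.

\begin{remark}
\label{rem:nonunique}
Let $n \geq 3$. For small $t>0$, the symmetric polytope
$$ K_t = \{x \in \CP^n : |x_1+\ldots+x_n| \leq n-t\} $$
has $2n+2$ facets, so it is not an affine image of the cube. We claim that, if $t$ is small enough, then $d_{BM}(K_t \cap U,\B^2) \geq s_{2n}$ for all planes $U$.

Otherwise, there are $t_i \to 0$ and planes $U_i \to U$ with $d_{BM}(K_{t_i} \cap U_i,\B^2)<s_{2n}$. By Lemma~\ref{lem:polygon}, we have $K_{t_i} \cap U_i \neq \CP^n \cap U_i$, so $U_i$ meets $\CP^n \setminus K_{t_i}$. In the limit, $U$ contains the vertex $e=(1,\ldots,1)$, and by continuity
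$$ d_{BM}(\CP^n \cap U,\B^2) \leq s_{2n} < s_4. $$
Let $U$ be spanned by $e$ and $y$. The point $\lambda e + \mu y$ lies in $\CP^n$ if and only if $|\lambda+\mu \min_i y_i| \leq 1$ and $|\lambda+\mu\max_i y_i| \leq 1$. Hence, $\CP^n \cap U$ is a parallelogram, which contradicts Lemma~\ref{lem:polygon}.
\end{remark}

We close with a question. Among origin symmetric convex bodies in $\R^n$, the cube maximizes the least distance from a $k$-dimensional central section to $\B^k$ when $k=n$, by John's theorem, and when $k=2$, by Theorem~\ref{thm:main}. For which other $k$ is this true? Our proof does not extend to $k \geq 3$. On higher-dimensional spheres, best uniform approximations need not be unique, and there are non-constant polynomials invariant under a circle of rotations, to which Lemma~\ref{lem:borsuk} does not apply.

\end{document}
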